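# Onset of Thermomagnetic Convection in a Magnetic Fluid Annulus of Arbitrary Gap Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** A magnetic fluid in the gap of a composite cylinder with inner heating is studied in a homogeneous axial field. The threshold reported for this system [A. Lange, Phys. Fluids **14**, 2059 (2002)] is shown to result from an incomplete linearization: the force used there is a gradient and drives no flow. When the demagnetizing field is determined self-consistently, every monotone temperature profile is potentially unstable. The height-averaged equations then have a finite threshold for every radii ratio, so no narrow gap is required. For thin layers the critical induction is bounded from both sides, with the same dependence on the radii, over the whole range of radii ratios. For a thin layer with a narrow gap the onset is stationary, and the critical induction is determined with an error below 1%. The ratio of the thresholds of nondilute and dilute fluids in thin layers is obtained exactly.

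## 1. Introduction

The magnetization of a magnetic fluid (MF) decreases with temperature. The Kelvin force can therefore drive convection, provided the gradients of temperature and field strength are not everywhere parallel [1,2]. Studies of cylindrical gaps usually impose a radial field gradient by a current or by magnets [3,4]. In a homogeneous applied field, the gradient has to be generated by the fluid itself.

This case arises in the experiment of Luo *et al.* [5], where a laser-heated spot in an MF layer becomes polygonal in a vertical field. The polygons were attributed to vertical convection columns. Shliomis [6] explained them instead by the shape instability of a nonmagnetic bubble. To examine the first explanation, Lange [7] considered a composite cylinder heated from inside and described its field by a single demagnetization factor. He concluded that a potentially unstable stratification requires a narrow gap, and he computed critical inductions for dilute and nondilute fluids.

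The nonlocal character of the demagnetizing field is known to destabilize drops [8] and concentration fronts in Hele-Shaw cells. Cebers [9] found the threshold of a sharp planar front. Igonin and Cebers [10,11] analysed diffuse planar profiles, largely numerically. Later work includes experiments on fronts [12] and simulations of miscible fluids in rotating cells [13]. The driving mechanism and the height-averaged description used below are taken from this line of work. To my knowledge it does not provide thresholds for a steadily heated annulus. There diffusion, friction and the magnetic feedback do not commute, so the stability problem is not self-adjoint.

The aim of the present work is to obtain the correct onset condition for the system of [7] at all gap widths. Section 2 contains the equations and the condition for an unstable stratification. The stability problem is analysed in Sec. 3. The critical inductions are discussed in Sec. 4 and summarized in Sec. 5. All numbers are evaluations of closed expressions.

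## 2. Model and Equations

A laterally unbounded magnetizable layer of height $h$ is exposed to a vertical induction $B$. The core $r<R_1$ is held at the temperature $T_0+\Delta T$ and the region $r>R_2$ at $T_0$. The fluid moves in the gap of width $d=R_2-R_1$. The notation
$$\eta=R_1/R_2,\qquad a=\ln(1/\eta)$$
is used. As in [7], the flow is columnar, and gravity and particle diffusion are neglected.

In Eq. (5) of [7] the force is $\mathcal M F\,\nabla T/T$. The factor $F$ depends on position only through the Langevin susceptibility $\chi_L\propto1/T$. This force is the gradient of $\mathcal M\int^T F\,dT/T$ and does no work on an incompressible flow between rigid walls. With the Prandtl number $\mathcal P$ and the deviation $T'=T-T_G$ from the conductive state, the full nonlinear equations of [7] therefore give, in the $L^2$ norm,
$$
\tfrac12\tfrac{d}{dt}\|\mathbf v\|^2=-\mathcal P\|\nabla \mathbf v\|^2,\qquad
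\tfrac12\tfrac{d}{dt}\|T'\|^2\le-\|\nabla T'\|^2+\max|\nabla T_G|\,\|\mathbf v\|\,\|T'\| . \tag{1}
$$
By the Poincaré inequality both norms decay exponentially. *In the model of [7] the conductive state is globally stable for every induction and every gap.*

The origin of the reported threshold can be identified. The linearized force is proportional to
$$\frac{T'}{T_G}\nabla F_G+F_G\nabla\frac{T'}{T_G},$$
where $F_G$ is $F$ in the conductive state. Equation (8) of [7] contains only the first term, whose curl is cancelled exactly by that of the second.

A true threshold requires the magnetostatic equations. Let $M(H,T)$ be any magnetization law, and define in the isothermal layer
$$K=-\partial_TM,\qquad \mu_t=1+\partial_HM,\qquad \mu_c=1+M/H,\qquad \mu=\sqrt{\mu_t\mu_c}.$$
The deviation $\vartheta=T-T_0$ is assumed small compared with $T_0$. A Fourier component of $\vartheta$ with horizontal wave number $k$ induces a field $\nabla\Phi$. The potential obeys $\mu_t\Phi_{zz}=\mu_ck^2\Phi$ for $|z|<h/2$ and is harmonic outside. At the faces, $\Phi$ is continuous and $\mu_t\Phi_z-K\vartheta$ matches the outer value of $\Phi_z$. Hence
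$$
\Phi_z=\frac{K\vartheta}{\mu_t}\,\frac{\cosh(2yz/h)}{\cosh y+\mu^{-1}\sinh y},\qquad y=\frac{kh}{2}\sqrt{\frac{\mu_c}{\mu_t}} . \tag{2}
$$
The height average of $\Phi_z$ is $(K/\mu_t)\mathcal N\vartheta$, where the operator $\mathcal N$ multiplies each Fourier component by
$$
N(k)=\frac1{y\,(\coth y+1/\mu)}=\frac{2\mu}{\pi}\int_0^\infty\frac{\sin^2t}{\mu^2\cos^2t+\sin^2t}\,\frac{dt}{y^2+t^2}. \tag{3}
$$
The second form is Poisson's formula for the function $1/(\coth y+1/\mu)$, which is bounded and analytic for $\mathrm{Re}\,y>0$.

To second order in $\Delta T$, the Kelvin force $\mu_0M\nabla H$ equals $-\mu_0K\vartheta\nabla\Phi_z$ plus a gradient. Lengths are scaled with $R_1$, time with $R_1^2/\kappa$, and $\vartheta$ with $\Delta T/a$. Here $\kappa$ is the thermal diffusivity, $\rho$ the density and $\nu=\mathcal P\kappa$ the kinematic viscosity. The height-averaged equations are $\nabla\cdot\mathbf v=0$ and
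$$
\mathcal P^{-1}(\partial_t+\mathbf v\cdot\nabla)\mathbf v=-\nabla p+\Delta\mathbf v-\alpha\mathbf v-\mathrm{Ra}\,\Theta\nabla\mathcal N\Theta,\qquad
(\partial_t+\mathbf v\cdot\nabla)\Theta=\Delta\Theta, \tag{4}
$$
$$
\mathrm{Ra}=\frac{\mu_0K^2\Delta T^2R_1^2}{a^2\mu_t\,\rho\nu\kappa}.
$$
The side walls are rigid and isothermal. The value $\alpha=0$ gives the plane flow of [7], and $\alpha=12R_1^2/h^2$ accounts for friction at insulating cover plates. The conductive state is $\Theta_G=a-\ln r$ in the gap, continued by constants on both sides.

For a thin layer, $\mu_ch\ll\min(d,R_1)$, one has
$$\mathcal N\simeq1-\frac{h}{2\mu_tR_1}\Lambda,$$
where $\Lambda=\sqrt{-\Delta}$ acts in the whole plane. The unit operator contributes only a gradient. The $z$-dependence of (2) first appears at order $h^2$, so the leading driving force is uniform across the layer. It is balanced by plate friction, and the momentum equation becomes Darcy's law with impermeable side walls:
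$$
\mathbf v=-\nabla p+\mathcal R\,\Theta\nabla\Lambda\Theta,\qquad
\mathcal R=\frac{\mu_0K^2\Delta T^2h^3}{24\,a^2\mu_t^2\,\rho\nu\kappa R_1}. \tag{5}
$$

It remains to decide which stratifications are potentially unstable. Let $\gamma=-\Theta_G'>0$ be the slope of any decreasing profile in the gap. For conduction, $\gamma=1/r$. By (3), $\mathcal N$ is a positive superposition of resolvents $(m^2-\Delta)^{-1}$. On functions proportional to $\cos l\phi$, such a resolvent has the positive kernel $\Gamma_l=I_l(mr_<)K_l(mr_>)$, and as operators
$$\Gamma_1-\Gamma_l=(l^2-1)\,\Gamma_1r^{-2}\Gamma_l .$$
The kernels $G_l(r,r')$ of the corresponding restrictions $\mathcal N_l$ of $\mathcal N$ therefore satisfy
$$0<G_l<G_1\qquad(l\ge2).$$

Since $\mathcal N$ commutes with translations, $(\mathcal N\Theta_G)'=-\mathcal N_1\gamma$. Up to a gradient, a disturbance $\theta(r)\cos l\phi$ thus produces the radial force $\mathrm{Ra}\,\gamma\,(L\theta)\cos l\phi$, where
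$$
L=W-\mathcal N_l,\qquad W=\mathcal N_1\gamma/\gamma . \tag{6}
$$
Here $\theta$ is continued by zero outside the gap.

A radial displacement $\xi(r)\cos l\phi$ creates $\theta=\gamma\xi$, and the work done by the force is proportional to $\langle\theta,L\theta\rangle$. Scalar products and norms refer to the measure $r\,dr$. Symmetrization, as in the ground state representation of nonlocal operators [14], yields
$$
\langle\theta,L\theta\rangle=\iint\Big[\tfrac12G_l\,|\xi(r)-\xi(r')|^2+(G_1-G_l)\,|\xi(r)|^2\Big]\gamma(r)\gamma(r')\,r\,dr\,r'dr' . \tag{7}
$$
This is positive for all $l\ge1$, except for a rigid translation ($l=1$, constant $\xi$), which the walls exclude. *Every monotone profile is potentially unstable to every nonaxisymmetric displacement, whatever the gap, the height and the magnetization law.* Equation (7) replaces the narrow-gap condition of [7].

## 3. Linear Stability Analysis

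The temperature disturbance is written as $e^{\sigma t}\theta(r)\cos l\phi$ and the stream function as $e^{\sigma t}\psi(r)\sin l\phi$. Axisymmetric disturbances have no radial velocity and decay, so $l\ge1$. With
$$D=-\partial_r^2-r^{-1}\partial_r+l^2/r^2,\qquad g=l/r^2,$$
Eqs. (4) give
$$
(\sigma+D)\theta=g\psi,\qquad (\sigma/\mathcal P+\alpha+D)D\psi=\mathrm{Ra}\,gL\theta, \tag{8}
$$
with $\theta=\psi=\psi'=0$ at the walls. Inverses and fractional powers of $D$ refer to Dirichlet conditions. In the coordinate $s=\ln r\in(0,a)$,
$$\|\nabla\theta\|^2\equiv\langle\theta,D\theta\rangle=\int(|\theta_s|^2+l^2|\theta|^2)\,ds .$$
The threshold is the infimum of the control parameters for which some mode has $\mathrm{Re}\,\sigma>0$.

**A criterion for growth.** Positive work does not by itself imply a growing mode, because (8) is not self-adjoint. The following quantitative form of the operator Rouché theorem [15] supplies one. The Hilbert–Schmidt norm is denoted by $\|\cdot\|_2$.

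*Let $S$ be a self-adjoint Hilbert–Schmidt operator with largest eigenvalue $\lambda>0$. Let $S(\tau)$ be compact and holomorphic on the disc $|\tau-\lambda|\le\lambda/2$, with*
$$
\|S(\tau)-S\|\le\varepsilon<\frac{\lambda^3}{32\|S\|_2^2}. \tag{9}
$$
*Then $\tau v=S(\tau)v$ has a solution $v\neq0$ for some $\tau$ in the disc.*

To prove this, note that at most $4\|S\|_2^2/\lambda^2$ eigenvalues lie in $(\lambda/2,\lambda]$. They divide this interval into at most as many pieces. The midpoint of the longest piece has a distance of at least $\lambda^3/(16\|S\|_2^2)>2\varepsilon$ from the spectrum. The same is true of the circle centred at $\lambda$ through this point. On that circle $\|(\tau-S(\tau))^{-1}\|<1/\varepsilon$.

If no solution existed, the Fredholm alternative would make this inverse holomorphic inside the circle. The maximum principle would then extend the bound to $\tau=\lambda$. This is impossible, since $\lambda-S(\lambda)$ maps the normalized leading eigenvector of $S$ to a vector of norm at most $\varepsilon$.

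The criterion is applied to
$$S=C^*LC,\qquad C=gD^{-1/2}.$$
The Green function of $D$ is at most $1/(2l)$ on the diagonal. Therefore
$$
\|C\|_2^2\le\frac l2\int_0^ae^{-2s}ds\le\frac{l\delta}2,\qquad \delta=\min(a,1). \tag{10}
$$

**Arbitrary height and gap.** The kernel of $\mathcal N$ is positive and has unit integral. Hence $|\nabla\mathcal N\Theta_G|\le1$ and $0\le L\le W\le1/\eta$. By (10) the operator $S$ is Hilbert–Schmidt, and by (7) it has $\lambda>0$.

Put $v=D^{1/2}\psi$. Let $A$ be the positive self-adjoint operator defined by the form $\|D\psi\|^2+\alpha\|v\|^2$ with $\psi=\psi'=0$ at the walls. Then (8) is equivalent to
$$
\tau v=\sigma(\sigma+\mathcal PA)^{-1}\,C^*L\,\sigma(\sigma+D)^{-1}Cv,\qquad \sigma=\sqrt{\mathcal P\,\mathrm{Ra}\,\tau}. \tag{11}
$$
On the disc $\mathrm{Re}\,\sigma>0$, so the two factors containing $\sigma$ have norm at most one. As $\mathrm{Ra}\to\infty$ they converge strongly to the identity, uniformly in $\tau$. Since $C$ and $C^*$ are compact, the operator in (11) converges to $S$ in norm. Thus (9) holds for all large $\mathrm{Ra}$, and the mode $l$ grows.

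Conversely, let $\mathrm{Re}\,\sigma\ge0$, and let $\Omega$ be the lowest Dirichlet eigenvalue of $-\Delta$ in the annulus. Multiplying (8) by $\bar\theta$ and $\bar\psi$ gives
$$\Omega\|\theta\|\le\|g\psi\|\le\|\nabla\psi\|,\qquad (\Omega+\alpha)\|\nabla\psi\|^2\le\eta^{-1}\mathrm{Ra}\,\|g\psi\|\,\|\theta\| .$$
Consequently
$$
\eta\,\Omega(\Omega+\alpha)\le \mathrm{Ra}_c<\infty\qquad\text{for all }\ 0<\eta<1,\ \ h>0,\ \ \mathcal P>0,\ \ \alpha\ge0 . \tag{12}
$$

**Thin layer, arbitrary gap.** For (5) the disturbance equations are
$$
(\sigma+D)\theta=g\psi,\qquad D\psi=\mathcal R\,gL\theta,\qquad L=\Lambda-V,\qquad V=\frac{(\Lambda\Theta_G)'}{\Theta_G'}, \tag{13}
$$
with $\theta=\psi=0$ at the walls.

The kernel of $\Lambda^{-1}$ is $1/(2\pi|\mathbf x|)$, and $-\Delta\Theta_G$ is concentrated on the two walls. So $\Lambda\Theta_G$ is the Coulomb potential of two oppositely charged rings. Its multipole expansion, with $b_0=1$ and $b_n=[(2n-1)!!/(2n)!!]^2$, gives
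$$
V=\sum_{n\ge0}(2n+1)b_n\,r^{-2n-1}+\eta\sum_{n\ge1}2n\,b_n(\eta r)^{2n}. \tag{14}
$$
By Wallis' product, $(2n+1)b_n$ and $2nb_n$ are at most one and tend to $2/\pi$. Summing the geometric series shows that
$$
0<V\le U,\qquad rV\le1+U,\qquad U=\frac1{2s}+\frac1{2(a-s)} . \tag{15}
$$

The positive function $\sqrt{s(a-s)}$ solves $-u''=U^2u$. This gives Hardy's inequality $\|U\theta\|_s\le\|\theta_s\|_s$, where $\|\cdot\|_s$ refers to the measure $ds$. In the whole plane $\|\Lambda\theta\|=\|\nabla\theta\|$, and in the gap $r\ge1$. It follows that
$$
\|L\theta\|_s\le2\|\nabla\theta\|,\qquad \|L\theta\|\le3\|\nabla\theta\| . \tag{16}
$$

For the lower bound, $\psi$ is eliminated from (13) and the result is multiplied by $\bar\theta$:
$$
\mathrm{Re}\,\sigma\,\|\theta\|^2+\|\nabla\theta\|^2=\mathcal Rl^2\,\mathrm{Re}\!\int\! \big[(l^2-\partial_s^2)^{-1}\bar\theta\,\big]L\theta\,ds\le\frac{2\mathcal Rl^2\,\|\nabla\theta\|^2}{(l^2+\pi^2/a^2)^{3/2}} .
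$$
Growth therefore requires $\mathcal R>(l^2+\pi^2/a^2)^{3/2}/(2l^2)$. This expression is at least $1/2$, and at least $3\sqrt3\,\pi/(4a)>4/a$.

For the upper bound, (13) is written as
$$\tau v=S(\tau)v,\qquad S(\tau)=(LC)^*\sigma(\sigma+D)^{-1}C,\qquad \sigma=\mathcal R\tau .$$
The product rule gives $\|\nabla(g\psi)\|\le(l+2)\|\nabla\psi\|$. Hence $\|D^{1/2}C\|\le l+2$ and, by (16), $\|LC\|\le3(l+2)$. Together with $\|D^{1/2}(\sigma+D)^{-1}\|\le1/(2\sqrt{\mathrm{Re}\,\sigma})$ and (10), one obtains on the disc
$$
\|S(\tau)-S\|\le\frac{3(l+2)^2}{\sqrt{2\mathcal R\lambda}},\qquad \|S\|_2\le3(l+2)\sqrt{l\delta/2}. \tag{17}
$$

A lower bound for $\lambda=\max_\psi\langle g\psi,Lg\psi\rangle/\|\nabla\psi\|^2$ is still needed. Take $g\psi=\theta=u(s/\delta)$, with a fixed smooth function $u$ supported in $[1/4,3/4]$. Let $l=\lceil l_0/\delta\rceil$, where $l_0$ is a large constant depending only on $u$.

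On the support of $\theta$ one has $1\le r\le e$ and $V\le4/\delta\le4l/l_0$. Moreover,
$$\|\nabla\theta\|\ge l\|\theta\|/e,\qquad \|D\theta\|\le2l^2\|\theta\|,\qquad \|\nabla\psi\|\le c\|\theta\|,$$
with $c$ independent of $a$. Hölder's inequality in Fourier space gives
$$
\langle\theta,\Lambda\theta\rangle\ge\frac{\|\nabla\theta\|^3}{\|D\theta\|}\ge \frac{l\|\theta\|^2}{2e^3}.
$$
For $l_0\ge16e^3$ this implies $\lambda\ge l/(4e^3c^2)$.

With these estimates and (17), the left side of (9) is at most a constant times $\delta^{-3/2}\mathcal R^{-1/2}$. The right side is at least a constant times $\delta^{-1}$. Neither constant depends on $a$. Thus a growing mode exists for all $\mathcal R>C_0/\delta$, with an absolute constant $C_0$, and
$$
\max\Big(\frac12,\frac4a\Big)\le\mathcal R_c\le C_0\max\Big(1,\frac1a\Big)\qquad\text{for all }0<\eta<1 . \tag{18}
$$

**Thin layer, narrow gap.** For $a\ll1$ curvature is neglected, as in [7]. Put $\zeta=s/a$, $k=la$ and $R=a\mathcal R$, and measure time in units of $d^2/\kappa$. The operators become $D=k^2-\partial_\zeta^2$ on $(0,1)$ and $\Lambda=(k^2-\partial_\zeta^2)^{1/2}$ on the whole line. Equations (13) and (14) reduce to
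$$
\sigma D\theta+D^2\theta=Rk^2(\Lambda-V)\theta,\qquad V=\frac1{\pi\zeta(1-\zeta)}, \tag{19}
$$
with $\theta=D\theta=0$ at the walls. All operators in (19) are symmetric and $D$ is positive. Hence $\sigma$ is real, and the threshold is
$$
\frac1{R_*}=\sup_{k,\theta}\frac{k^2\langle\theta,(\Lambda-V)\theta\rangle}{\|D\theta\|^2}. \tag{20}
$$

To evaluate (20), let $\theta=\sum c_n\sqrt2\sin n\pi\zeta$ and $\omega_n=k^2+n^2\pi^2$. Reflection symmetry decouples odd from even $n$. The identity
$$\sqrt x=\frac2\pi\int_0^\infty\Big[1-\frac{t^2}{x+t^2}\Big]dt$$
expresses $J=D^{1/2}-\Lambda$ through the whole-line and Dirichlet resolvents of $q^2-\partial_\zeta^2$, where $q^2=k^2+t^2$.

Let $u_D$ be the Dirichlet solution with source $\theta$, and put
$$j=u_D'(0)=\sum_n\frac{\sqrt2\,n\pi c_n}{\omega_n+t^2}.$$
The whole-line solution obeys $u'(0)=qu(0)$. For odd $n$ it therefore exceeds $u_D$ by
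$$\frac{j(1+e^{-q})}{2q}\,\frac{\cosh q(\zeta-\frac12)}{\cosh(q/2)} .$$
The scalar product of this difference with $\theta$ is $j^2(1+e^{-q})/q$. For even $n$ the same calculation gives $j^2(1-e^{-q})/q$. Thus $J\ge0$, in agreement with [16].

For odd $n$, the substitution $w=t/q$ and a direct integration of $V$ give
$$
J_{1n}=4\pi nk^2\!\int_0^1\!\frac{w^2(1+e^{-q})\,dw}{[k^2+\pi^2(1-w^2)][k^2+n^2\pi^2(1-w^2)]},\qquad
V_{1n}=\frac2\pi\int_{(n-1)\pi}^{(n+1)\pi}\frac{1-\cos x}{x}\,dx . \tag{21}
$$
In particular $V_{11}=1.55186$, and
$$
\frac{4\pi k^2}{3(k^2+2\pi^2/5)^2}\le J_{11}\le\frac2\pi(1+e^{-k})\Big[1-\frac{k^2\,\mathrm{arsinh}(\pi/k)}{\pi\sqrt{\omega_1}}\Big]. \tag{22}
$$
The left inequality is Jensen's, with the weight $3w^2$. The right one uses $q\ge k$.

At $k=5.7$ one has $\omega_1=42.3596$ and $J_{11}<0.1044$, so that $\sqrt{\omega_1}-J_{11}-V_{11}>4.852$. The trial function $\sin\pi\zeta$ in (20) then gives $R_*<11.39$.

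For the opposite bound fix $R=11.2$. It must be shown for all $k$ that
$$
Q=\sum_nm_nc_n^2+\langle\theta,E\theta\rangle\ge0,\qquad m_n=\frac{\omega_n^2}{Rk^2}-\sqrt{\omega_n},\qquad E=J+V\ge\frac4\pi .
$$
Since $\omega_n^{3/2}/k^2\ge3\sqrt3\,n\pi/2$, all $m_n$ with $n\ge2$ are positive. The coefficient $m_1$ is convex in $k^2$. It equals $-1.137$, $-1.577$ and $-1.192$ at $k=3.5$, $5.7$ and $7.5$. Outside $[3.5,7.5]$, therefore, $m_1>-4/\pi$ and $Q\ge0$.

Inside this interval, the nonnegative part of $E$ on the modes $n\ge2$ is dropped and the squares are completed:
$$
Q\ge\Big(m_1+E_{11}-\sum_{n=3,5,\dots}\frac{E_{1n}^2}{m_n}\Big)c_1^2 . \tag{23}
$$
Let $f$ be the sum of $m_1$, $V_{11}$ and the lower bound in (22). It is convex in $k^2$ for $k^2\ge4\pi^2/5$. At $k^2=31.4$ its value is $0.0760$ and its slope is below $10^{-4}$ in modulus. The tangent there shows that $m_1+E_{11}>0.07$ on the whole interval.

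For the off-diagonal elements, $V_{1n}$ is symmetrized about $x=n\pi$. In $J_{1n}$, $w^2$ is replaced by $w$ and the first bracket by $k^2$. This gives
$$
0<E_{1n}\le\frac{4n}{\pi(n^2-1)}+\frac{2(1+e^{-k})}{n\pi}\ln\Big(1+\frac{n^2\pi^2}{k^2}\Big).
$$
The bound is largest at $k=3.5$, where it decreases with $n$. Hence $E_{13}<0.94$ and $E_{1n}<0.67$ for $n\ge5$.

For $n\ge3$ the $m_n$ decrease with $k$ on the interval. Their values at $k=7.5$ give $m_3>21$ and $m_n>0.15\,n^4$ for $n\ge5$. The sum in (23) is thus smaller than
$$
\frac{0.94^2}{21}+\frac{0.67^2}{0.15}\Big(\frac{\pi^4}{96}-1-\frac1{81}\Big)<0.05 .
$$
Therefore $Q\ge0$ for all $k$, and
$$
11.2\le R_*<11.39 . \tag{24}
$$

## 4. Results and Discussion

According to (1) and (12), the approximation of a single demagnetization factor removes the instability altogether. With the self-consistent field, every mode $l\ge1$ becomes unstable at sufficiently large $\mathrm{Ra}$, in wide as well as narrow gaps.

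For a thin layer with a narrow gap, (24) determines the critical contrast of magnetization between the walls:
$$
(K\Delta T)_c=c_*\,\mu_t\sqrt{\frac{\rho\nu\kappa\,d}{\mu_0h^3}},\qquad c_*=\sqrt{24R_*},\qquad 16.39<c_*<16.54 . \tag{25}
$$
This holds for any magnetization law, with $K$ and $\mu_t$ taken at the applied field. In the one-mode approximation the critical wave number is $l_c\simeq5.7R_1/d$.

For comparison with [7], let $M=\chi H$ with $\chi=\chi_L(1+\beta_1\chi_L)$. The value $\beta_1=0$ describes a dilute fluid and $\beta_1=1/3$ a nondilute one. Then
$$\mu_t=1+\chi,\qquad K=\frac{B\chi_L(1+2\beta_1\chi_L)}{\mu_0(1+\chi)T_0}.$$
The threshold of a thin layer becomes
$$
B_c=a\sqrt{24\mathcal R_c}\;B_0,\qquad
B_0=\frac{(1+\chi)^2}{\chi_L(1+2\beta_1\chi_L)}\,\frac{T_0}{\Delta T}\sqrt{\frac{\mu_0\rho\nu\kappa R_1}{h^3}} . \tag{26}
$$
By (18), for every radii ratio,
$$
\max(12a^2,\,96a)\le\Big(\frac{B_c}{B_0}\Big)^2\le24\,C_0\max(a^2,a). \tag{27}
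$$
In the narrow gap $B_c=16.5\sqrt a\,B_0$, with an error below $0.7\%$ in the coefficient.

These results differ qualitatively from those of [7]. There the threshold scales as $\kappa\sqrt\rho/d$ and rises when the radii are reduced. Here, at fixed $h$, $\eta$ and $\Delta T$, it is proportional to $\sqrt{R_1}$ and falls with the radii as long as the layer remains thin.

In a wide gap, $B_c$ is of the order $aB_0$. The heating power needed to maintain the conductive state is proportional to $\Delta T/a$. At a given power, the threshold therefore stays bounded however far away the cold wall is placed.

Since $\mathcal R_c$ depends on $\eta$ alone, the ratio of the thresholds at equal $\chi_L$ and equal transport coefficients is the same for all thin layers:
$$
\frac{B_c(\beta_1=1/3)}{B_c(\beta_1=0)}=\frac{(1+\chi_L+\chi_L^2/3)^2}{(1+\chi_L)^2(1+2\chi_L/3)} . \tag{28}
$$
At $\chi_L=3$ it equals $49/48$, whereas $0.63$ was reported in [7] for the laterally unbounded layer. The test for diluteness proposed there is thus insensitive at this susceptibility in a thin layer. It is useful near $\chi_L=1$, where the ratio is $49/60$.

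Three restrictions should be noted.

1. The bounds are proved for the linearizations of Eqs. (4) and (5), and (24) for the narrow-gap form (19). The constant $C_0$ has not been evaluated, so for wide gaps the scaling is established but not the prefactor. Subcritical convection is not excluded.
2. Equation (5) is the leading order of a formal thin-layer expansion. For $h\gtrsim d$, which includes the numerical examples of [7], height averaging is an uncontrolled approximation. The $z$-dependence of (2) then drives an additional meridional flow, and no numerical threshold is claimed.
3. The hot spot in [5] is smaller than the layer height, and particle migration may be important there [6]. The present results remove the argument against convection columns given in [7], but they do not decide between the two explanations of the experiment.

## 5. Summary

The onset of convection columns in a composite cylinder with inner heating has been determined with a self-consistent demagnetizing field. The earlier model has no instability, because its force is a gradient. The nonlocal field makes every monotone stratification potentially unstable, Eq. (7). It leads to a finite threshold of the height-averaged equations for every gap and height, Eq. (12).

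For thin layers the dependence of the critical induction on the radii is established, up to a constant factor, over the entire range of radii ratios, Eq. (27). In a narrow gap the onset is stationary and is given by Eq. (25) to better than one percent. The influence of particle interactions on the threshold of a thin layer is given exactly by Eq. (28).
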